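\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\BZ{\mathbb Z}
\def\BR{\mathbb R}
\def\BQ{\mathbb Q}
\def\BN{\mathbb N}
\def\CG{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}

\title[Left-orderable surgeries on genus one two-bridge knots]{An elementary proof of left-orderability for surgeries on genus one two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every rational surgery on a genus one two-bridge knot, other than the trefoil and the figure-eight knot, has left-orderable fundamental group. The proof is a contraction argument for pairs of homeomorphisms of the line. Together with a short computation for the figure-eight knot, it gives a theorem of Tran in a stronger form.
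\end{abstract}

\maketitle

\section*{Introduction}

A non-trivial group is left-orderable if it carries a total order preserved by left multiplication. Boyer, Gordon and Watson \cite{BGW} conjectured that, among irreducible rational homology $3$-spheres, those with left-orderable fundamental group are exactly those which are not $L$-spaces. A hyperbolic two-bridge knot has no non-trivial $L$-space surgery \cite{OS}, so all of its rational surgeries should have left-orderable fundamental group.

The genus one two-bridge knots are the double twist knots $J(2m,2n)$ of \cite{HS}, where $m$ and $n$ are non-zero integers. One gets a trefoil if $mn=1$, the figure-eight knot if $mn=-1$, and another hyperbolic knot if $|mn|\ge2$. For the figure-eight knot, the slopes in $(-4,4)$ were treated in \cite{BGW} and all rational slopes by Zung \cite{Zu}. The main theorem of Tran \cite{Tr1} states that, for $m\ge1$, rational $r$-surgery on $J(2m,2n)$ has left-orderable fundamental group when
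\begin{equation}\tag{$*$}\label{tran}
r\in\begin{cases}
(-\max\{4m,4n\},0], & m,n\ge2,\\
\big(-4k-2,\,-\frac{4(2k-1)}{\omega_k}-4\big)\cup[-4,0], & \{m,n\}=\{1,k\},\ k\ge2,\\
(-4m,-4n), & n\le-1,
\end{cases}
\end{equation}
where $\omega_ke^{\omega_k}=4(2k-1)$. Hakamata and Teragaito \cite{HTe} independently proved a similar result, and further slopes were added in \cite{Tr2}. These three papers follow real arcs of roots of the Riley polynomial, estimate the longitude at the ends of each arc, and lift the representations to the universal cover of $SL_2(\BR)$. The slope $-4$ in the second line of \eqref{tran} needs a separate theorem on toroidal surgeries \cite{Te}.

We give a more elementary argument, which also proves more.

\begin{thm}\label{main}
Let $m,n$ be integers and let $r\in\BQ$. Assume that either
\begin{enumerate}
\item[(i)] $|mn|\ge2$, or
\item[(ii)] $mn=-1$ and $|r|<4$.
\end{enumerate}
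Then $r$-surgery on $J(2m,2n)$ has left-orderable fundamental group.
\end{thm}

The knot $J(2m,2n)$ comes from the Borromean rings by surgery on two components. In case (i) one of these two slopes has absolute value less than $1$. We let the meridian and longitude of that component act on $\BR$ by translations. The remaining relations then form a recursion which determines two homeomorphisms from left to right, and a count of fixed points shows that the recursion converges. The slope $r$ plays no part in this count, so there are no cases and no asymptotic estimates.

\begin{remark}
a) Theorem \ref{main} contains all of \eqref{tran}. Each pair $(m,n)$ in \eqref{tran} satisfies (i), except for $(1,-1)$, where the interval is $(-4,4)$. As far as we know, (i) is new in this generality. Combined with \cite{Zu}, which we do not use, it confirms the conjecture of \cite{BGW} for all surgeries on hyperbolic genus one two-bridge knots.

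b) For the interval involving $\omega_k$, the representations in \cite[Section 5.1.1]{Tr1} send the longitude to a matrix of trace less than $-2$. The lifted longitude then has no fixed point on the line, and we do not see how the lifting argument of \cite[Lemma 6.1]{Tr1} applies. This interval is also absent from the summary in \cite{Tr2}. Our proof covers it.

c) Several ingredients are borrowed. Zhao \cite{Zh1,Zh2} used germs at infinity to order $3$-manifold groups. Our recursion was suggested by the foliations of Roberts \cite{Ro} and Zhao \cite{Zh2} on fillings of surface bundles, and its steps are half-line versions of the twist flows on representations of a one-holed torus group (see \cite{Go}). It starts from the classical expression of a short translation as a commutator \cite{Wo,EHN}. The proof of (ii) is a condensed form of the one in \cite{BGW}, with Riley's matrices \cite{Ri}.
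\end{remark}

\subsection*{Plan of the paper}
Section \ref{groups} gives a presentation of the fundamental groups. Section \ref{pairs} introduces the pairs of homeomorphisms that we use. Sections \ref{generic} and \ref{eight} construct representations for cases (i) and (ii), and Section \ref{proof} deduces Theorem \ref{main}.

\section{Knot groups}\label{groups}

Write $[g,h]=ghg^{-1}h^{-1}$. In the standard presentation of the group of the Borromean rings, the generators are meridians $g_1,g_2,g_3$, the corresponding longitudes are $[g_2,g_3^{-1}]$, $[g_3,g_1^{-1}]$, $[g_1,g_2^{-1}]$, and the relations say that each meridian commutes with its longitude. As usual, any one relation follows from the other two. Put $u=g_1$, $v=g_2^{-1}$ and $t=g_3$. The three longitudes become
\begin{equation}\label{long}
x=v^{-1}t^{-1}vt,\qquad y=tu^{-1}t^{-1}u,\qquad \lambda=uvu^{-1}v^{-1}.
\end{equation}
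Let $Y(r_1,r_2,r_3)$ be the result of surgery with slopes $r_i=p_i/q_i\in\BQ$. Its fundamental group has generators $u,v,t$ and relations
\begin{equation}\label{rel}
[u,x]=[v,y]=[t,\lambda]=1,\qquad u^{p_1}x^{q_1}=v^{-p_2}y^{q_2}=t^{p_3}\lambda^{q_3}=1.
\end{equation}
A cyclic permutation of the slopes does not change this group.

Encircling the two twist regions of $J(2m,2n)$ by unknots and undoing the twists produces the Borromean rings; see \cite[Section 2]{HTe}. All linking numbers are zero, so
\begin{equation}\label{surgery}
\text{$r$-surgery on $J(2m,2n)$ is $Y(-1/m,-1/n,r)$.}
\end{equation}
To compare with \cite{Tr1}, set $a=v^{-1}tv$ and $b=t$. The relations $u=x^m$ and $v=y^{-n}$ give $y=(ab^{-1})^m(a^{-1}b)^m$ and $ay^n=y^nb$, which is the presentation used there.

\section{Pairs of homeomorphisms}\label{pairs}

Let $\Homeo_+(\BR)$ be the group of increasing homeomorphisms of $\BR$, with $uv=u\circ v$. The group $\CG$ of germs at $+\infty$ is its quotient by the normal subgroup of maps which are the identity on some half-line $[c,\infty)$. We write $\Fix(u)$ for the fixed set of $u$.

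\begin{lemma}\label{persist}
Let $u,v,g\in\Homeo_+(\BR)$. Suppose that $uv(s)\ne vu(s)$ for all $s$, and that $g$ fixes $\Fix(u)$ pointwise. Let $a<a'$ be fixed points of $u$. If $v$ has a fixed point in $(a,a')$, then $vg$ has a least fixed point in $(a,a')$.
\end{lemma}

\begin{proof}
The maps $u$ and $v$ have no common fixed point, and $vg=v$ on $\Fix(u)$. So $vg$ fixes neither $a$ nor $a'$, and it suffices to find one fixed point of $vg$ between them. After replacing $u$ by $u^{-1}$ if necessary, we have $uv>vu$ everywhere.

Let $b\in(a,a')$ be fixed by $v$. As $k\to\pm\infty$, the points $u^k(b)$ converge monotonically to fixed points $a_\pm\in[a,a']$ of $u$. If $v(s)\le s$, then $v(u(s))<uv(s)\le u(s)$. Applying this along the forward orbit of $b$ gives $v(a_+)\le a_+$. If $v(s)\ge s$, then $uvu^{-1}(s)>v(s)\ge s$, so $v(u^{-1}(s))>u^{-1}(s)$. Applying this along the backward orbit gives $v(a_-)\ge a_-$. Both inequalities are strict, as there is no common fixed point. Since $vg=v$ at $a_\pm$, the intermediate value theorem finishes the proof.
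\end{proof}

For the rest of this section and in Section \ref{generic}, fix $\rho$ with $0<|\rho|<1$ and put
$$t(s)=s+1,\qquad \lambda(s)=s+\rho.$$
A \emph{marked pair} $S=(u,v,(c_k))$ consists of $u,v\in\Homeo_+(\BR)$ and a strictly increasing sequence $(c_k)_{k\in\BZ}$ such that
$$uv=\lambda vu,\qquad u(c_k)=c_k\ \text{ for even }k,\qquad v(c_k)=c_k\ \text{ for odd }k.$$
For even $k$, the point $v(c_k)$ lies in $(c_{k-2},c_{k+2})$. This interval is $u$-invariant, so it also contains $uv(c_k)=v(c_k)+\rho$. Hence
\begin{equation}\label{gap}
c_{k+2}-c_{k-2}>|\rho|\qquad\text{for even }k.
\end{equation}

\begin{lemma}\label{start}
There is a marked pair $S_0$ in which $u$ and $v$ commute with $t$ and $c_{k+4}=c_k+1$ for all $k$.
\end{lemma}

\begin{proof}
Exchanging $u$ and $v$ and shifting the index by one changes the sign of $\rho$, so assume $\rho>0$. Choose $\varepsilon>0$ with $1-3\varepsilon>\rho$. Let $u$ commute with $t$ and be affine on $[0,\varepsilon]$ and on $[\varepsilon,1]$, with $u(0)=-\varepsilon$ and $u(\varepsilon)=1-2\varepsilon$. On $[0,1]$, the function $u(s)-s$ rises from $-\varepsilon$ to $1-3\varepsilon$ and then falls back. So there are points $0<a<a'<b'<b<1$ such that it equals $0$ at $a,b$ and equals $\rho$ at $a',b'$.

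Thus $u$ fixes $a,b$, moves points right on $(a,b)$, and moves them left on $(b,a+1)$. The map $\lambda^{-1}u$ does the same with $a',b'$ in place of $a,b$. Two homeomorphisms of closed intervals which move all interior points in the same direction are conjugate by an increasing homeomorphism. Hence there is $v\in\Homeo_+(\BR)$, commuting with $t$, such that $v(a)=a'$, $v(b)=b'$ and $vuv^{-1}=\lambda^{-1}u$. The last equation says $uv=\lambda vu$.

Since $v(a)>a$, $v(b)<b$ and $v(a+1)>a+1$, the map $v$ has fixed points $c_1\in(a,b)$ and $c_3\in(b,a+1)$. Put $c_0=a$, $c_2=b$ and extend periodically.
\end{proof}

We also need real powers. An increasing homeomorphism of an open interval without fixed points is conjugate to a translation of $\BR$, so it is the time-one map of a flow. Choose one such flow, once and for all, for every interval and every such homeomorphism. For $u\in\Homeo_+(\BR)$, use these flows on the components of $\BR\setminus\Fix(u)$ and the identity on $\Fix(u)$. This defines a flow $(u^\alpha)_{\alpha\in\BR}$ with $u^1=u$. For $c\in\Fix(u)$, put
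$$u^\alpha_c(s)=\begin{cases}s,& s\le c,\\ u^\alpha(s),& s\ge c.\end{cases}$$
This homeomorphism commutes with $u$ and fixes $\Fix(u)$ pointwise. If $c'\in\Fix(u)$, its restriction to $(-\infty,c']$ depends only on $\alpha$, $c$ and the restriction of $u$ to $(-\infty,c']$.

\section{Representations: The case of $|mn|\ge2$}\label{generic}

\begin{proposition}\label{borromean}
Let $r_1,r_2,r_3\in\BQ$ with $0<|r_3|<1$. Then there is a non-trivial homomorphism $\pi_1(Y(r_1,r_2,r_3))\to\CG$.
\end{proposition}

\begin{proof}
Put $\alpha=-r_1$, $\beta=r_2$ and $\rho=-r_3$.

\textit{\underline{Step 1}: three operations.} For a marked pair $S=(u,v,(c_k))$, define the following.
\begin{itemize}
\item $\Phi_1S$: replace $v$ by $vg$, where $g=u^\alpha_{c_0}$. For each odd $k>0$, replace $c_k$ by the least fixed point of $vg$ in $(c_{k-1},c_{k+1})$.
\item $\Phi_2S$: replace $u$ by $uh$, where $h=v^\beta_{c_{-1}}$. For each even $k\ge0$, replace $c_k$ by the least fixed point of $uh$ in $(c_{k-1},c_{k+1})$.
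\item $\Sigma S=(tut^{-1},\,tvt^{-1},\,(c_{k-4}+1)_{k\in\BZ})$.
\end{itemize}
The required fixed points exist by Lemma \ref{persist}, with the roles of $u$ and $v$ exchanged for $\Phi_2$. The equation $uv=\lambda vu$ is preserved because $g$ commutes with $u$, $h$ with $v$, and $t$ with $\lambda$. So each operation produces a marked pair. Let $\Psi=\Sigma\Phi_2\Phi_1$.

\textit{\underline{Step 2}: $\Psi$ is a contraction.} For $d\in\BZ$, write $S\equiv_dS'$ if $c_k=c'_k$ for all $k\le d$, and $u=u'$, $v=v'$ on $(-\infty,c_d]$.

Suppose that $S\equiv_dS'$ with $d\ge0$ even. Then $c_d$ is fixed by $u$ and $u'$. So the corresponding maps $g$ and $g'$ preserve $(-\infty,c_d]$ and agree there, and therefore $vg=v'g'$ on this half-line. The new points $c_k$ with $k<d$ are determined by these restrictions and the unchanged even-indexed points. Hence $\Phi_1S\equiv_d\Phi_1S'$. For the same reason, $\Phi_2$ preserves $\equiv_d$ when $d\ge-1$ is odd. Finally, $\Sigma$ turns $\equiv_d$ into $\equiv_{d+4}$. Since $\equiv_d$ implies $\equiv_{d-1}$, we obtain
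\begin{equation}\label{contract}
S\equiv_dS'\ \Longrightarrow\ \Psi S\equiv_{d+2}\Psi S'\qquad\text{for even }d\ge0.
\end{equation}

\textit{\underline{Step 3}: $\Psi$ has a fixed point.} Take $S_0$ from Lemma \ref{start} and put $S_j=\Psi^jS_0$. We have $\Phi_2\Phi_1S_0\equiv_{-1}S_0$ and $\Sigma S_0=S_0$, so $S_1\equiv_3S_0$. By \eqref{contract}, $S_{j+1}\equiv_{2j}S_j$ for all $j\ge0$.

Thus each $c_k$ is eventually independent of $j$. The limiting sequence satisfies \eqref{gap}, so it is unbounded in both directions. It follows that the two maps of $S_j$ are eventually independent of $j$ on every half-line $(-\infty,c]$. Their limits $u$ and $v$ are continuous, strictly increasing and unbounded in both directions, and they satisfy $uv=\lambda vu$. We get a marked pair $S=(u,v,(c_k))$ with $S\equiv_{2j}S_j$ for all $j$. Then $\Psi S\equiv_{2j+2}S_{j+1}\equiv_{2j+2}S$ for all $j$, and so $\Psi S=S$.

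\textit{\underline{Step 4}: the relations.} The equation $\Psi S=S$ gives
$$t^{-1}vt=vg,\qquad t^{-1}ut=uh,\qquad\text{where } g=u^\alpha_{c_0},\quad h=(vg)^\beta_{c_{-1}}.$$
So the words in \eqref{long} take the values $x=g$, $y=tht^{-1}$ and $[u,v]=\lambda$. Near $+\infty$, the map $x$ is the time-$\alpha$ map of a flow whose time-one map is $u$. Likewise, near $+\infty$, the map $y$ is the time-$\beta$ map of the flow $\tau\mapsto t(vg)^\tau t^{-1}$, whose time-one map is $v$. The maps $t$ and $\lambda$ are translations by $1$ and $\rho$. Since
$$p_1+q_1\alpha=-p_2+q_2\beta=p_3+q_3\rho=0,$$
all the relations \eqref{rel} hold in $\CG$. The germ of $t$ is non-trivial.
\end{proof}

\section{Representations: The case of $mn=-1$}\label{eight}

By \eqref{surgery}, $r$-surgery on the figure-eight knot $J(2,-2)\cong J(-2,2)$ is $Y(-1,1,r)$. For $r=p/q$, the relations \eqref{rel} reduce to $x=u$, $y=v$ and $t^p\lambda^q=1$. The first two imply $[t,\lambda]=1$.

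\begin{proposition}\label{figure}
If $r\in\BQ$ and $|r|<4$, there is a non-trivial homomorphism $\pi_1(Y(-1,1,r))\to\CG$.
\end{proposition}

\begin{proof}
For $z\ge1$, put $\kappa=z+z^{-1}$ and define $M>1$ by $M^2+M^{-2}=\kappa+1$. Let
$$T=\begin{bmatrix}M&1\\0&M^{-1}\end{bmatrix},\quad
A=\begin{bmatrix}M&0\\1-z&M^{-1}\end{bmatrix},\quad U=A^{-1}T,\quad V=TU^{-1}T^{-1}U.$$
Multiplying out, we find
$$V=\begin{bmatrix}1+(1-z)M^2&M^{-1}-zM\\(1-z)(M^{-1}-zM)&z^2+(1-z)M^{-2}\end{bmatrix}$$
and
$$TV-VA=z\,(\kappa+1-M^2-M^{-2})\begin{bmatrix}0&1\\z-1&0\end{bmatrix}=0.$$
Hence $V^{-1}T^{-1}VT=U$, and $(u,v,t)=(U,V,T)$ satisfies $x=u$ and $y=v$.

We have $\tr U=1+z$ and $\tr VU=\tr V=1+z^{-1}$, so $\Lambda=[U,V]$ has trace
$$(\tr U)^2+(\tr V)^2+(\tr UV)^2-\tr U\tr V\tr UV-2=\kappa^2+\kappa-4\ge2.$$
As $\Lambda$ commutes with $T$, it follows that $\Lambda=T^\rho$ for a real number $\rho$ with $M^\rho+M^{-\rho}=\kappa^2+\kappa-4$. The number $|\rho|$ is continuous in $z$, vanishes at $z=1$, and tends to $4$ as $z\to\infty$. Choose $z$ with $|\rho|=|r|$. The figure-eight knot is amphichiral, so we may assume that $r=-\rho$.

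Let $SL_2(\BR)$ act on the circle $\BR/2\pi\BZ$ of rays in $\BR^2$. Lift $T^\tau$ to a flow $t^\tau$ on $\BR$ and put $t=t^1$. The commutators \eqref{long} do not depend on the choice of lifts $u,v$ of $U,V$. Since $x$ and $y$ are themselves lifts of $U$ and $V$, we may take $u=x$ and $v=y$.

It remains to show that $\lambda=t^\rho$. Every lift commutes with translation by $\pi$, so a lift with a fixed point moves each point by less than $\pi$. As $\tr U\ge2$, some lift $u_0$ of $U$ has a fixed point. Therefore $\lambda=u_0\cdot vu_0^{-1}v^{-1}$ moves each point by less than $2\pi$. A point over an eigenray of $T$ is moved by $\lambda$ through a multiple of $2\pi$, so it is fixed. It is also fixed by $t^\rho$, and thus these two lifts of $\Lambda$ coincide. Hence $t^p\lambda^q=1$. The germ of $t$ is non-trivial, because $t$ is not the identity and commutes with translation by $\pi$.
\end{proof}

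\section{Proof of Theorem \ref{main}}\label{proof}

The next lemma is known (see \cite{Ma}, where it is credited to Navas). We include a proof.

\begin{lemma}\label{germs}
The group $\CG$ is left-orderable.
\end{lemma}

\begin{proof}
Fix a non-principal ultrafilter on $\BN$. Let $\Omega$ be the set of real sequences tending to $+\infty$, where two sequences are identified if they agree on a set in the ultrafilter. Termwise comparison modulo the ultrafilter orders $\Omega$ totally, and $\CG$ acts on $\Omega$ termwise, preserving this order. The action is faithful, since a non-trivial germ moves every term of some sequence tending to $+\infty$. Now choose a well-ordering of $\Omega$. For distinct $f,g\in\CG$, declare $f<g$ if $f(\omega)<g(\omega)$ at the first $\omega$ where they differ. This is a left-invariant total order.
\end{proof}

We use two standard theorems, as do \cite{Tr1,HTe,Tr2}.
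\begin{itemize}
\item Every rational surgery on a two-bridge knot which is not a torus knot is irreducible \cite[Theorem 2]{HTh}.
\item If $Y$ is a compact, connected, orientable, irreducible $3$-manifold and $\pi_1(Y)$ has a non-trivial homomorphism to a left-orderable group, then $\pi_1(Y)$ is left-orderable \cite[Theorem 1.1]{BRW}.
\end{itemize}
By these results, Lemma \ref{germs} and \eqref{surgery}, it suffices to find a non-trivial homomorphism from $\pi_1(Y(-1/m,-1/n,r))$ to $\CG$.

\textit{\underline{Case 1}: $|mn|\ge2$.} One of the slopes $-1/m$ and $-1/n$ has absolute value strictly between $0$ and $1$. Move it to the third position by a cyclic permutation and apply Proposition \ref{borromean}.

\textit{\underline{Case 2}: $mn=-1$ and $|r|<4$.} Apply Proposition \ref{figure}.

Theorem \ref{main} follows. \qed

\end{document}
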